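\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\LTL}{\textsf{LTL}}
\newcommand{\TEL}{\textsf{TEL}}
\newcommand{\THT}{\textsf{THT}}
\newcommand{\EXPSPACE}{\textsc{Expspace}}
\newcommand{\Al}{\mathsf{G}}
\newcommand{\Ev}{\mathsf{F}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\HM}{\mathsf{H}}
\newcommand{\TM}{\mathsf{T}}
\newcommand{\VM}{\mathsf{V}}
\newcommand{\WM}{\mathsf{W}}
\newcommand{\lm}{\models_{\LTL}}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\add}{\mathit{add}}
\newcommand{\nodel}{\mathit{nodel}}
\newcommand{\noneed}{\mathit{noneed}}
\newcommand{\done}{\mathit{done}}
\newcommand{\ctl}{\mathit{ctl}}
\newcommand{\buf}{\mathit{buf}}
\newcommand{\nil}{\mathit{nil}}
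\newcommand{\Init}{\mathtt{init}}
\newcommand{\Scan}{\mathtt{scan}}
\newcommand{\Step}{\mathtt{step}}
\newcommand{\Stop}{\mathtt{stop}}

\begin{document}
\title{\Large\textbf{A short proof of the \EXPSPACE\ lower bound\\ for Temporal Equilibrium Logic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bozzelli and Pearce proved that the existence of a temporal equilibrium model is \EXPSPACE-hard to decide, already in three fragments of temporal height two. We give a shorter, self-contained proof for all three fragments. It replaces tilings by sequences of actions, which can be incorrect in only one way. A single formula with four conjuncts turns correctness of such a sequence into minimality of an \LTL\ model, and each of the three lower bounds is a small variation on this formula. The lower bound for minimal \LTL\ satisfiability follows with no further construction.
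\end{abstract}

\section{Introduction}

This paper concerns the consistency problem of Temporal Equilibrium Logic (\TEL), which asks whether a formula has an equilibrium model. \TEL~\cite{CV07} carries the logical form of answer set semantics~\cite{Pearce06} over to the formulas of linear temporal logic (\LTL). An equilibrium model is an \LTL\ model that passes a minimality test, and the test ranges over all ways of deleting propositions from the model. Cabalar and Demri~\cite{CD11} decided consistency in exponential space. The main theorem of Bozzelli and Pearce~\cite[Theorem~III.1]{BP15} is that the problem is \EXPSPACE-hard, even in three small fragments.

Their proof encodes tilings of a corridor of exponential width. Each cell is spelled out as a block of positions carrying a binary column number. The minimality test then searches for a defect, using nine tag propositions to mark segments and nine families of formulas to recognise defects. Each fragment has its own notion of candidate encoding and its own marking formulas.

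\paragraph*{Our contribution}
We prove the same theorem, with the same bounds on temporal and implication height, directly from Turing machines. Two choices make the proof short.

First, we represent a computation as a sequence of actions that need, add and delete facts, with one action per position. Every sequence is a well-formed candidate, so there is no counter or block structure to verify. The only possible defect is that some action needs a fact which is not available.

Second, we use no tags. A smaller model names the missing fact by deleting propositions, and the positions where it deletes them already locate the defect.

The result is one formula, analysed once and in classical \LTL. The three fragments differ only in how they single out the intended models of that formula.

\paragraph*{Related work}
The closest work is~\cite{BP15}, and we know of no other proof for these fragments. Like it, we use the saturation technique of Eiter and Gottlob~\cite{EG95}. We also adapt three of its devices: forcing saturation by nested implication, forcing it by a conjunct $\Al\Ev u$, and imitating $\Al$ by an `until' that waits for the end of a finite word. None of its lemmas is assumed.

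Our action systems are a variant of STRIPS planning with exponentially many facts, whose \EXPSPACE-completeness is due to Erol, Nau and Subrahmanian~\cite{ENS95}. We prove the variant we need. Testing a precondition by looking for an earlier addition with no intervening deletion is the totally ordered case of Chapman's truth criterion~\cite{Chapman87}. Bozzelli and Pearce themselves relate \TEL\ to conformant planning in a later study of expressiveness~\cite{BP16}. For \TEL\ on finite words, which we use as an intermediate step, see~\cite{Survey}.

\section{Temporal Equilibrium Logic}

Fix a finite set $P$ of propositions. A \emph{word} is a non-empty finite or infinite sequence of subsets of $P$, with positions numbered from $0$. For words of the same length, $\HM\sqsubseteq\TM$ means that $\HM(i)\subseteq\TM(i)$ at every position $i$. We write $\HM\sqsubset\TM$ if in addition $\HM\neq\TM$.

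\paragraph*{Syntax and semantics of \THT}
The monotonic logic underlying \TEL\ is Temporal Here-and-There (\THT). Its formulas are built from propositions and $\bot$ using $\wedge$, $\vee$, $\rightarrow$ and temporal modalities, and $\neg\varphi$ abbreviates $\varphi\rightarrow\bot$. We only need the modalities $\Al$, $\Ev$ and $\Un$; the full logic also has `next' and `release'.

An \emph{interpretation} is a pair $(\HM,\TM)$ of words with $\HM\sqsubseteq\TM$. At a position $i$ of the interpretation:
\begin{itemize}
\item $p$ holds iff $p\in\HM(i)$, and $\bot$, $\wedge$, $\vee$ are read as usual;
\item $\varphi\rightarrow\psi$ holds iff, for both $\WM=\HM$ and $\WM=\TM$, $(\WM,\TM),i\models\varphi$ implies $(\WM,\TM),i\models\psi$;
\item $\Al\varphi$ (resp., $\Ev\varphi$) holds iff $\varphi$ holds at every (resp., some) position $j\geq i$;
\item $\varphi\,\Un\,\psi$ holds iff $\psi$ holds at some position $j\geq i$ and $\varphi$ holds at all positions from $i$ to $j-1$.
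\end{itemize}
An omitted position is $0$. On pairs $(\TM,\TM)$ this is the classical semantics of \LTL, and we write $\TM,i\lm\varphi$ for $(\TM,\TM),i\models\varphi$.

A formula is \emph{positive} if it contains no implication, and hence no negation. Two standard facts follow by structural induction. Satisfaction is \emph{persistent}: $(\HM,\TM),i\models\varphi$ implies $\TM,i\lm\varphi$. And for positive $\varphi$, we have $(\HM,\TM),i\models\varphi$ iff $\HM,i\lm\varphi$. In particular, positive formulas stay true when propositions are added.

\paragraph*{The non-monotonic logic \TEL}
A word $\TM$ with $\TM\lm\varphi$ is an \emph{equilibrium model} of $\varphi$ if there is no $\HM\sqsubset\TM$ with $(\HM,\TM)\models\varphi$. It is a \emph{minimal \LTL\ model} of $\varphi$ if there is no $\HM\sqsubset\TM$ with $\HM\lm\varphi$. Neither kind of model contains propositions absent from $\varphi$, so we take $P$ to be the set of propositions of the formula at hand.

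Call a formula \emph{flat} if it is a conjunction of formulas of the forms $\beta$, $\beta\rightarrow\gamma$ and $\Al(\beta\rightarrow\gamma)$, with $\beta$ and $\gamma$ positive.

\begin{proposition}\label{prop:basic}
The following hold for words of any length.
\begin{enumerate}
\item The equilibrium models of $\varphi\wedge\neg\psi$ are the equilibrium models $\TM$ of $\varphi$ with $\TM\lm\neg\psi$.
\item The equilibrium models of a flat formula are its minimal \LTL\ models.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
By persistence, $(\HM,\TM)\models\neg\psi$ iff $\TM\lm\neg\psi$. This condition does not involve $\HM$, which gives (1). For positive $\beta$ and $\gamma$, we have $(\HM,\TM),i\models\beta\rightarrow\gamma$ iff the implication holds classically at $i$ in both $\HM$ and $\TM$. So if $\varphi$ is flat and $\TM\lm\varphi$, then $(\HM,\TM)\models\varphi$ iff $\HM\lm\varphi$. This gives (2).
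\end{IEEEproof}

\subsection{\textbf{Summary of the results}}

The \emph{\TEL\ consistency problem} asks whether a formula has an \emph{infinite} equilibrium model. Following~\cite{BP15}, $\THT_m^k(O_1,O_2,\ldots)$ is the set of formulas that use only the modalities $O_1,O_2,\ldots$, nest modalities to depth at most $m$ (the \emph{temporal height}), and nest implications to depth at most $k$ (the \emph{implication height}). As there, a negation counts as an implication, while $\Ev$ and $\Al$ count only as modalities.

Section~\ref{sec:main} proves that consistency is \EXPSPACE-hard for $\THT_2^2(\Al)$, $\THT_2^1(\Ev,\Al)$ and $\THT_2^2(\Un)$. Consistency for all of \THT\ is in \EXPSPACE~\cite{CD11}, so the problem is \EXPSPACE-complete for every fragment containing one of these. Section~\ref{sec:minimal} deduces the lower bound for minimal \LTL\ satisfiability.

\section{Intractable fragments}\label{sec:main}

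\begin{theorem}[Bozzelli and Pearce]\label{thm:main}
For each of the fragments $\THT_2^2(\Al)$, $\THT_2^1(\Ev,\Al)$ and $\THT_2^2(\Un)$, \TEL\ consistency is \EXPSPACE-hard under polynomial-time reductions.
\end{theorem}

We first present the problem we reduce from, then the formula shared by the three reductions, and then the reductions.

\subsection{\textbf{Action systems}}

\begin{definition}[Action systems and plans]
In an \emph{action system}, both \emph{actions} and \emph{facts} are the strings in $\{0,1\}^n$, for some $n\geq1$ given in unary. Three Boolean formulas over the $2n$ bits of an action $a$ and a fact $f$ specify whether $a$ \emph{needs}, \emph{adds} and \emph{deletes} $f$. There is a distinguished action $\Stop$, which deletes nothing.

Let $\pi=a_0a_1\ldots$ be a non-empty finite or infinite sequence of actions. A fact $f$ is \emph{available} at position $r$ if, for some $i\leq r$, the action $a_i$ adds $f$ and none of $a_i,\ldots,a_r$ deletes $f$. The sequence is \emph{executable} if, for every position $r$, all facts needed by $a_r$ are available at $r$. It \emph{stops} if it has a position from which on all its actions are $\Stop$. A \emph{plan} is an executable sequence that stops.
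\end{definition}

Availability at $r$ takes the effects of $a_r$ itself into account. This convention suits the modality $\Al$, which includes the present position.

\begin{lemma}\label{lem:machine}
Let $L\in{}$\EXPSPACE. Given a string $w$, one can compute in polynomial time an action system that has both a finite and an infinite plan if $w\in L$, and has no plan if $w\notin L$.
\end{lemma}
\begin{IEEEproof}
Take a deterministic one-tape machine for $L$ with a total transition function $\delta$. On input $w$, it uses only the cells $0,\ldots,2^m-1$, where $m$ is polynomial in $|w|$. We may assume that $w\in L$ iff the run reaches the state $q_{\mathrm{acc}}$ with the head on cell $0$.

We use one \emph{variable} for each cell, a variable $\ctl$ holding a state and a head position, and a variable $\buf$. The latter holds either $\nil$ or a triple $(q,c,s)$ consisting of a state, a cell and a tape symbol. Facts are pairs $(z,v)$ of a variable and a value. To \emph{read} $z=v$ is to need $(z,v)$. To \emph{write} $z:=v$ is to add $(z,v)$ and delete $(z,v')$ for all $v'\neq v$. The actions are as follows.
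\begin{itemize}
\item $\Init$ writes the initial configuration on input $w$ to the cells and $\ctl$, and writes $\buf:=\nil$.
\item $\Scan(q,c,s)$ reads $\ctl=(q,c)$ and $\mathit{cell}_c=s$. It writes $\buf:=(q,c,s)$.
\item $\Step(q,c,s)$ reads $\buf=(q,c,s)$. It writes $\mathit{cell}_c:=s'$ and $\ctl:=(q',(c+d)\bmod 2^m)$, where $\delta(q,s)=(q',s',d)$ and $d\in\{-1,0,1\}$.
\item $\Stop$ reads $\ctl=(q_{\mathrm{acc}},0)$.
\end{itemize}

Code actions and facts by strings of a common length $n=O(m)$, with fixed fields for the kind, state, cell and symbol. Unused strings take no part in the three relations. Each relation is a Boolean combination of polynomially many tests, each saying that a field equals a constant, that two fields are equal, or that one cell number is the successor of another modulo $2^m$. These tests have formulas of size $O(m^2)$, so the system is computable in polynomial time.

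A fact $(z,v)$ is available exactly when the latest write to $z$ wrote $v$. No action writes a variable that it reads. Executability therefore has its ordinary meaning: every read finds the current value of its variable.

If $w\in L$, perform $\Init$, then $\Scan$ and $\Step$ for each move up to acceptance, and then $\Stop$, either once or forever. This gives the two plans.

Conversely, consider a plan. No read can succeed before the first $\Init$. From then on, the following invariant holds: the cells and $\ctl$ hold a configuration $C$ of the run on $w$, and $\buf$ holds $\nil$, the triple of $C$, or the triple of a configuration whose successor is $C$. Here the triple of a configuration consists of its state, head position and scanned symbol. Indeed, $\Init$ establishes the invariant, and $\Scan$ stores the triple of $C$. A $\Step$ that reads the triple of $C$ replaces $C$ by its successor. A $\Step$ that reads the triple of a predecessor of $C$ writes values that are already there. Since the plan contains $\Stop$, the run reaches $(q_{\mathrm{acc}},0)$, and so $w\in L$.
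\end{IEEEproof}

\subsection{\textbf{Plans as minimal models}}

Fix an action system for the rest of the section.

\paragraph*{Encoding}
Let $P$ consist of propositions $x_{k,b}$ and $y_{k,b}$, for $1\leq k\leq n$ and $b\in\{0,1\}$. Let $Y$ be the set of all the $y_{k,b}$. An action $a$ and a fact $f$, with $k$-th bits $a[k]$ and $f[k]$, are represented by
\[
X_a=\{x_{k,a[k]}\mid 1\leq k\leq n\},\quad
Y_f=\{y_{k,f[k]}\mid 1\leq k\leq n\}.
\]
A sequence $\pi=a_0a_1\ldots$ is represented by the \emph{saturated} word $\TM_\pi$ of the same length, where $\TM_\pi(i)=X_{a_i}\cup Y$. We write $\sat$ for the conjunction of all propositions in $Y$, and $\done$ for the conjunction of those in $X_{\Stop}$.

In a Boolean formula over the bits of $a$ and $f$, we can push negations to the variables and replace each literal by the proposition representing it. This yields positive propositional formulas $\add$, $\nodel$ and $\noneed$ of linear size such that the set $X_a\cup Y_f$ satisfies
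\begin{itemize}
\item $\add$ iff $a$ adds $f$;
\item $\nodel$ iff $a$ does not delete $f$;
\item $\noneed$ iff $a$ does not need $f$.
\end{itemize}

\paragraph*{The common formula}
Let $\kappa$ be the conjunction of
\begin{gather}
\bigwedge_{k=1}^n\bigl(\Al(x_{k,0}\vee x_{k,1})\wedge\Al\neg(x_{k,0}\wedge x_{k,1})\bigr),\label{eq:act}\\
\bigwedge_{k=1}^n\bigl(\Al\,y_{k,0}\vee\Al\,y_{k,1}\bigr),\label{eq:fact}\\
\Al\bigl(\,\Al(\noneed\vee\sat)\rightarrow\Al\,\sat\,\bigr),\label{eq:need}\\
\Al\bigl(\,[\add\wedge\Al(\nodel\vee\sat)]\rightarrow\Al\,\sat\,\bigr).\label{eq:add}
\end{gather}
It is a flat $\THT_2^1(\Al)$ formula. Call a position of a word a \emph{gap} if $\sat$ is false there. Informally, (\ref{eq:act}) selects an action at each position and (\ref{eq:fact}) selects one fact for the whole word. Conjuncts (\ref{eq:need}) and (\ref{eq:add}) say that, as long as gaps remain, some remaining gap needs that fact, and each addition of the fact is undone at a remaining gap.

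\begin{proposition}\label{prop:core}
Let $\pi=a_0a_1\ldots$ be a finite or infinite sequence that stops. Then $\TM_\pi$ is a minimal \LTL\ model of $\kappa$ iff $\pi$ is executable.
\end{proposition}
\begin{IEEEproof}
The word $\TM_\pi$ satisfies (\ref{eq:act}) and has no gaps, so it is an \LTL\ model of $\kappa$. We show that there is a smaller one iff $\pi$ is not executable.

Suppose that $a_r$ needs a fact $f$ that is not available at $r$. Define $\HM\sqsubset\TM_\pi$ by
\[
\HM(i)=\begin{cases}X_{a_i}\cup Y_f&\text{if }i\leq r,\\ X_{a_i}\cup Y&\text{if }i>r.\end{cases}
\]
It satisfies (\ref{eq:act}) and (\ref{eq:fact}), and $\Al\,\sat$ holds at every $i>r$. Let $i\leq r$. The premise of (\ref{eq:need}) fails at $i$, because $\noneed\vee\sat$ fails at $r$. If $\add$ holds at $i$, then $a_i$ adds $f$. Since $f$ is not available at $r$, some $a_j$ with $i\leq j\leq r$ deletes $f$, and $\nodel\vee\sat$ fails at $j$. So the premise of (\ref{eq:add}) fails at $i$ too. Hence $\HM\lm\kappa$.

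Conversely, let $\HM\sqsubset\TM_\pi$ be any \LTL\ model of $\kappa$. By (\ref{eq:act}) and (\ref{eq:fact}), there is a fact $f$ with $X_{a_i}\cup Y_f\subseteq\HM(i)$ for all $i$. As $\HM\neq\TM_\pi$, it follows that $\HM$ has a gap. The formulas $\add$, $\nodel$ and $\noneed$ are positive, so each holds in $\HM(i)$ whenever it holds in $X_{a_i}\cup Y_f$. Therefore, for every position $i$ that is at or before some gap, (\ref{eq:need}) and (\ref{eq:add}) give:
\begin{itemize}
\item[(a)] there is a gap $j\geq i$ such that $a_j$ needs $f$;
\item[(b)] if $a_i$ adds $f$, then there is a gap $j\geq i$ such that $a_j$ deletes $f$.
\end{itemize}
Since $\pi$ stops, $f$ is deleted at only finitely many positions. Let $g$ be the last gap at which $f$ is deleted, or any gap if there is no such gap. By (a), there is a gap $r\geq g$ such that $a_r$ needs $f$. If $i\leq r$ and $a_i$ adds $f$, then by (b) $f$ is deleted at a gap $j\geq i$, and $j\leq g\leq r$ by the choice of $g$. Thus $f$ is not available at $r$, and $\pi$ is not executable.
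\end{IEEEproof}

Now let
\[
\alpha=\Al\,\sat\wedge\Ev\Al\,\done .
\]
The words over $P$ that satisfy (\ref{eq:act}) and $\alpha$ are exactly the words $\TM_\pi$ such that $\pi$ stops. Proposition~\ref{prop:core} therefore yields the following, for finite and infinite words alike.

\begin{lemma}\label{lem:plans}
The minimal \LTL\ models of $\kappa$ that satisfy $\alpha$ are exactly the words $\TM_\pi$ such that $\pi$ is a plan.
\end{lemma}

\subsection{\textbf{The three reductions}}

It remains to impose $\alpha$ on the model, within each fragment, without imposing it on the smaller words of the minimality test.

\paragraph*{The fragment $\THT_2^2(\Al)$}
Here negation does the job. Put
\[
\varphi_{\Al}=\kappa\wedge\neg\neg\Al\,\sat\wedge\neg\Al\neg\Al\,\done .
\]

\begin{lemma}\label{lem:G}
The finite or infinite equilibrium models of $\varphi_{\Al}$ are exactly the words $\TM_\pi$ such that $\pi$ is a plan.
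\end{lemma}
\begin{IEEEproof}
The last two conjuncts are negations, and together they are classically equivalent to $\alpha$. By Proposition~\ref{prop:basic}, the equilibrium models of $\varphi_{\Al}$ are the minimal \LTL\ models of $\kappa$ that satisfy $\alpha$. Apply Lemma~\ref{lem:plans}.
\end{IEEEproof}

\paragraph*{The fragment $\THT_2^1(\Ev,\Al)$}
With a new proposition $u$, put
\[
\varphi_{\Ev\Al}=\kappa\wedge\Al\Ev u\wedge(\alpha\rightarrow\Al u).
\]

\begin{lemma}\label{lem:FG}
The formula $\varphi_{\Ev\Al}$ has an infinite equilibrium model iff there is an infinite plan.
\end{lemma}
\begin{IEEEproof}
The formula is flat, so by Proposition~\ref{prop:basic}(2) we may consider minimal \LTL\ models. For an infinite word $\WM$ over $P$, let $\WM^u$ be $\WM$ with $u$ added at every position. Then $\WM\lm\kappa$ iff $\WM^u\lm\varphi_{\Ev\Al}$.

Let $\TM$ be an infinite minimal model of $\varphi_{\Ev\Al}$. If $\alpha$ were false in $\TM$, deleting one occurrence of $u$ would give a smaller model. So $\TM$ satisfies $\alpha$, hence also $\Al u$, and $\TM=\VM^u$ for a model $\VM$ of $\kappa\wedge\alpha$. Any model $\WM\sqsubset\VM$ of $\kappa$ would give a model $\WM^u\sqsubset\TM$ of $\varphi_{\Ev\Al}$. Thus $\VM$ is minimal for $\kappa$, and Lemma~\ref{lem:plans} gives an infinite plan.

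Conversely, let $\pi$ be an infinite plan. Then $\TM_\pi^u$ is a model of $\varphi_{\Ev\Al}$. Let $\HM\sqsubseteq\TM_\pi^u$ be any model of it. Erasing $u$ from $\HM$ leaves a model of $\kappa$, which equals $\TM_\pi$ by Lemma~\ref{lem:plans}. So $\HM$ satisfies $\alpha$, hence also $\Al u$, and $\HM=\TM_\pi^u$.
\end{IEEEproof}

\paragraph*{The fragment $\THT_2^2(\Un)$}
Let $e$ be a new proposition, which will mark the end of a finite word. For a formula $\psi$ over $P$ whose only modality is $\Al$, obtain $\psi^e$ by recursively replacing each subformula $\Al\chi$ with $\chi^e\,\Un\,e$. This changes neither height. Put
\[
\varphi_{\Un}=\neg e\wedge(\varphi_{\Al})^e .
\]

\begin{lemma}\label{lem:U}
The formula $\varphi_{\Un}$ has an infinite equilibrium model iff there is a finite plan.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:G}, it suffices to show that $\varphi_{\Un}$ has an infinite equilibrium model iff $\varphi_{\Al}$ has a finite one.

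Let $(\HM,\TM)$ be an infinite interpretation in which $e$ first occurs in $\TM$ at position $\ell\geq1$, and $e\in\HM(\ell)$. Let $\WM$ and $\VM$ be the prefixes of $\HM$ and $\TM$ of length $\ell$. Then, for all $i<\ell$,
\begin{equation}\label{eq:cut}
(\HM,\TM),i\models\psi^e\quad\text{iff}\quad(\WM,\VM),i\models\psi .
\end{equation}
This follows by induction on $\psi$, for all such interpretations at once. For an implication, note that $(\TM,\TM)$ meets the same hypotheses. For $\Al\chi$, note that $\chi^e\,\Un\,e$ holds at $i$ iff $\chi^e$ holds at $i,\ldots,\ell-1$. The other cases are immediate.

Since $\varphi_{\Un}$ has a conjunct of the form $\chi\,\Un\,e$, the proposition $e$ occurs in $\HM$ whenever $(\HM,\TM)\models\varphi_{\Un}$. For a finite word $\WM$ over $P$, let $\widehat{\WM}$ be the infinite word $\WM\{e\}\emptyset^\omega$.

Let $\VM$ be a finite equilibrium model of $\varphi_{\Al}$. By (\ref{eq:cut}), $\widehat{\VM}\lm\varphi_{\Un}$. If $(\HM,\widehat{\VM})\models\varphi_{\Un}$, then $\HM$ retains the only occurrence of $e$, so $\HM=\widehat{\WM}$ for some $\WM\sqsubseteq\VM$. By (\ref{eq:cut}), $(\WM,\VM)\models\varphi_{\Al}$, and so $\WM=\VM$. Thus $\widehat{\VM}$ is an equilibrium model of $\varphi_{\Un}$.

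Conversely, let $\TM$ be an infinite equilibrium model of $\varphi_{\Un}$. Let $\VM$ be its prefix before the first $e$, which is non-empty because of $\neg e$. By (\ref{eq:cut}), $\VM\lm\varphi_{\Al}$. If $(\WM,\VM)\models\varphi_{\Al}$ for some $\WM\sqsubset\VM$, then $\widehat{\WM}\sqsubset\TM$ and (\ref{eq:cut}) gives $(\widehat{\WM},\TM)\models\varphi_{\Un}$, a contradiction. Thus $\VM$ is an equilibrium model of $\varphi_{\Al}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Given $L\in{}$\EXPSPACE\ and an input $w$, form the action system of Lemma~\ref{lem:machine}. The formulas $\varphi_{\Al}$, $\varphi_{\Ev\Al}$ and $\varphi_{\Un}$ are computable from it in polynomial time. By inspection, they belong to $\THT_2^2(\Al)$, $\THT_2^1(\Ev,\Al)$ and $\THT_2^2(\Un)$, respectively. By Lemmas~\ref{lem:G}, \ref{lem:FG} and~\ref{lem:U}, each has an infinite equilibrium model iff $w\in L$.
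\end{IEEEproof}

\section{Minimal \LTL\ satisfiability}\label{sec:minimal}

The same construction gives the lower bound in~\cite[Theorem~V.1]{BP15}.

\begin{theorem}
It is \EXPSPACE-hard to decide whether a $\THT_2^1(\Ev,\Al)$ formula has an infinite minimal \LTL\ model.
\end{theorem}
\begin{IEEEproof}
The formula $\varphi_{\Ev\Al}$ is flat, so its minimal \LTL\ models are its equilibrium models. Apply Lemmas~\ref{lem:machine} and~\ref{lem:FG}.
\end{IEEEproof}

\section{Conclusion}

All three lower bounds come from the formula $\kappa$, which uses only $\Al$ and unnested implications. Nested implication in one reduction, and $\Ev$ in another, serve only to select the minimal models of $\kappa$ that satisfy $\alpha$. The `until' reduction is the first of these read on finite words. Lemmas~\ref{lem:machine} and~\ref{lem:G} also show that consistency over finite words is \EXPSPACE-hard for $\THT_2^2(\Al)$. We have not revisited the upper bounds, or the results of~\cite{BP15} on fragments of lower complexity.

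\end{document}
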